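\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\let\P\relax
\DeclareMathOperator{\P}{\mathsf{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{A Short Proof of the Capacity Theorem for the\\
Degraded Noncausal Relay Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the noncausal relay channel, in which the relay sees its
whole received block before it transmits. Wang and Naghshvar determined the
capacity of the degraded channel by matching a Gelfand--Pinsker
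decode--forward lower bound with a new upper bound. Their code, like the usual
Gelfand--Pinsker codes, has the relay select an auxiliary sequence from a
random collection. It is shown here that this selection is unnecessary. Each
decoding set is chosen to maximize the probability that the relay can steer the
output into it, less a price for its size. Comparing the maximizer with the
empty set shows that it is small, and comparing it with a slightly larger set
shows that it is reliable. The resulting proof has no random codebook and no
covering, packing, or matching lemma, and it relies only on the weak law of
large numbers. Together with a short converse, it gives both bounds for every
noncausal relay channel and the capacity of the degraded one.
\end{abstract}

\section{Introduction}

The study of the relay channel goes back to van der Meulen~\cite{Meulen} and to
Cover and El~Gamal~\cite{CoverElGamal}. El~Gamal, Hassanpour, and
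Mammen~\cite{EHM} allowed the relay to look ahead in its received sequence. When
the lookahead is unlimited, the channel is called noncausal. Wang and
Naghshvar~\cite{WN} observed that the relay's observation is then a channel
state known in advance, as in the problem of Gelfand and Pinsker~\cite{GP}.
Their capacity theorem for the degraded channel \cite[Theorem~5]{WN} has two
halves:
\begin{itemize}
\item The Gelfand--Pinsker decode--forward (GP-DF) lower bound
\cite[Theorem~1]{WN}. Its proof attaches a random subcodebook of auxiliary
sequences to every random codeword. Five error terms are bounded by the law of
large numbers, the packing lemma (twice), the covering lemma, and the
conditional typicality lemma. The rate of the subcodebooks is then eliminated.
\item An upper bound \cite[Theorem~4]{WN}. Its proof invokes the cutset bound,
the Csisz\'ar sum identity, and the functional representation lemma.
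\end{itemize}

This paper proves both halves from first principles, without assuming
degradedness. The new idea is in the lower bound. Once a decoding set is fixed,
the relay has an obvious strategy: send the input that is most likely to put the
output in that set. So we design only the set, and we define it as the solution
of a maximization problem. The auxiliary random variable then has no codebook,
and neither the relay nor the receiver looks for its value. It enters the
analysis as a source of competitors against which the maximizer is tested. One
such test does the work of the whole multicoding argument.

The converse keeps the auxiliary random variable of~\cite{WN} and is only
streamlined. The compress--forward bounds of~\cite{WN} play no part in the
capacity theorem and are not treated here.

Section~\ref{sec:problem} fixes the model and reviews the earlier proof
techniques. Section~\ref{sec:lower} proves the lower bound.
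Section~\ref{sec:upper} proves the upper bound and deduces the capacity theorem
(Theorem~\ref{thm:capacity}).

Our notation is that of~\cite{EK}. Thus $Y_k^i=(Y_{k1},\ldots,Y_{ki})$ and
$Y_{k,i}^n=(Y_{ki},\ldots,Y_{kn})$. All alphabets are finite and logarithms are
binary. A maximum over an auxiliary random variable $U$ ranges over all finite
alphabets for $U$. It can be read as a supremum in every proof, and the Appendix
checks that it is attained.

\section{Problem Formulation and Known Results}
\label{sec:problem}

\subsection{Noncausal Relay Channel}

The channel is specified by conditional pmfs $p(y_2|x_1)$ and
$p(y_3|x_1,x_2,y_2)$. Here $x_1$ and $x_2$ are the inputs of the sender and the
relay, and $y_2$ and $y_3$ are the observations of the relay and the receiver.
The channel is \emph{degraded} if $p(y_3|x_1,x_2,y_2)=p(y_3|x_2,y_2)$.

A code of length $n$ and rate $R\ge0$ has $K=2^{\lceil nR\rceil}$ messages and
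three maps:
\begin{itemize}
\item an encoder $m\mapsto x_1^n(m)$,
\item a relay encoder $y_2^n\mapsto x_2^n(y_2^n)$, and
\item a decoder $y_3^n\mapsto\hat m(y_3^n)$.
\end{itemize}
The message $M$ is uniform and the channel is memoryless, that is,
\begin{equation}
p(y_2^n,y_3^n|m)=\prod_{i=1}^n p(y_{2i}|x_{1i}(m))\,
p(y_{3i}|x_{1i}(m),x_{2i}(y_2^n),y_{2i}).
\label{eq:model}
\end{equation}
The capacity $C_\infty$ is the supremum of the rates at which
$\P\{\hat m(Y_3^n)\ne M\}$ can be made to vanish as $n\to\infty$.

\subsection{Prior Work}

We know of no proof devoted to the capacity theorem other than that
of~\cite{WN}. Its hard step, Gelfand--Pinsker coding, has since been simplified
in several ways.
\begin{itemize}
\item Yassaee, Aref, and Gohari~\cite{YAG} keep the random subcodebooks and
replace typicality by stochastic encoding and decoding.
\item Li and El~Gamal~\cite{LE} reduce the Gelfand--Pinsker theorem to
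Shannon's coding theorem. The reduction rests on their strong functional
representation lemma, which is proved with a Poisson process.
\item Li and Anantharam~\cite{LA} derive the Gelfand--Pinsker theorem in a few
lines from their Poisson matching lemma, which takes over both covering and
packing.
\item Liu and Li~\cite{LL} extend this method to acyclic networks, including
the noncausal relay channel. They use a generalized matching lemma and a further
refinement lemma for auxiliary variables that are not decoded uniquely.
\end{itemize}
All of these generate a random collection of auxiliary values, give a rule for
selecting one, and analyze the selected value. The proof below has none of these
three steps. It makes no attempt to match the finite-blocklength precision
of~\cite{LA}.

We borrow two older ideas. Adding one message at a time, with disjoint decoding
sets of small probability, is Feinstein's method~\cite{Feinstein}; see~\cite{CK}
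for its version with two receivers. Bounding a sum of maxima through its marginal
gains is familiar from submodular optimization~\cite{NWF}, and Barman and
Fawzi~\cite[Lemma~3.2]{BF} use it to choose the codewords of a point-to-point
code. What is new, to our knowledge, is the choice~\eqref{eq:choice} of the
decoding set and its use in place of multicoding.

\section{Lower Bound}
\label{sec:lower}

\begin{theorem}[GP-DF lower bound {\cite[Theorem~1]{WN}}]
\label{thm:lower}
Every noncausal relay channel satisfies
\begin{equation}
C_\infty\ge\max\min\{I(X_1;Y_2),\;I(X_1,U;Y_3)-I(U;Y_2|X_1)\},
\label{eq:lower}
\end{equation}
with the maximum taken over pmfs $p(x_1)p(u|x_1,y_2)$ and functions
$x_2(u,x_1,y_2)$.
\end{theorem}

\begin{IEEEproof}
Abbreviate $\bx=x_1^n$, $\bu=u^n$, $\bs=y_2^n$, and $\by=y_3^n$. For a set $D$
of sequences $\by$, let
\[
w(D|\bx,\bs)=\max_{x_2^n}\sum_{\by\in D}\prod_{i=1}^n
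p(y_{3i}|x_{1i},x_{2i},y_{2i})
\]
be the relay's best chance of steering the output into $D$. It is nondecreasing
in $D$. Each message $m$ will receive a codeword $\bx(m)$, a set $A_m$ of relay
observations, and a set $D_m$ of receiver observations. The $A_m$ will be
pairwise disjoint, and so will the $D_m$.

\smallskip
\emph{Encoding, relay encoding, and decoding:} The sender's input for message
$m$ is $\bx(m)$. A relay that observes $\bs\in A_m$ uses an input attaining
$w(D_m|\bx(m),\bs)$. A receiver that observes $\by\in D_m$ outputs $m$. Outside
these sets they act arbitrarily. Message $m$ is therefore decoded correctly with
probability at least
\begin{equation}
\sum_{\bs\in A_m}p(\bs|\bx(m))\,w(D_m|\bx(m),\bs).
\label{eq:success}
\end{equation}

\smallskip
\emph{Codebook construction:} Fix a pmf and a function as in the theorem, a rate
$R$, and $\delta>0$ such that $R+4\delta$ is at most the minimum
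in~\eqref{eq:lower}. Let $(\bX,\bU,\bS,\bY)$ consist of $n$ independent copies
of $(X_1,U,Y_2,Y_3)$. In the rest of the proof, $p$ and $\P$ refer to this fixed
distribution, which does not depend on the code, and $\bx$ and $(\bx,\bu)$ range
over values of positive probability. Put $\lambda=2^{n(R+\delta)}$.

We treat the messages in order, maintaining
\begin{equation}
\P\{\bS\in A_m\}\le1/\lambda,\qquad \P\{\bY\in D_m\}\le1/\lambda.
\label{eq:small}
\end{equation}
At step $m$, call a sequence $\bs$ or $\by$ \emph{free} if it has not been
assigned to an earlier message. For each $\bx$ define
\[
A(\bx)=\{\bs\text{ free}:p(\bs|\bx)\ge\lambda p(\bs)\},\qquad
f_{\bx}(D)=\sum_{\bs\in A(\bx)}p(\bs|\bx)\,w(D|\bx,\bs).
\]
Among all sets $D$ of free sequences, let $D(\bx)$ be one that maximizes
\begin{equation}
f_{\bx}(D)-\lambda\P\{\bY\in D\}.
\label{eq:choice}
\end{equation}
Choose $\bx(m)$ to maximize $f_{\bx}(D(\bx))$, and set $A_m=A(\bx(m))$ and
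$D_m=D(\bx(m))$. Then \eqref{eq:success} equals $\max_{\bx}f_{\bx}(D(\bx))$.

Summing $p(\bs)\le p(\bs|\bx(m))/\lambda$ over $A_m$ gives the first inequality
in~\eqref{eq:small}. The second holds because the empty set scores zero
in~\eqref{eq:choice}, so that $\lambda\P\{\bY\in D(\bx)\}\le
f_{\bx}(D(\bx))\le1$.

\smallskip
\emph{Analysis of the probability of error:} Put
$\beta=2^{n(I(U;Y_2|X_1)+\delta)}$ and $\gamma=2^{n(I(X_1,U;Y_3)-\delta)}$, and
consider the event
\[
\Gc=\left\{\frac{p(\bS|\bX)}{p(\bS)}\ge\lambda,\quad
\frac{p(\bS|\bX,\bU)}{p(\bS|\bX)}\le\beta,\quad
\frac{p(\bY|\bX,\bU)}{p(\bY)}\ge\gamma\right\}.
\]
The logarithms of the three ratios are sums of $n$ i.i.d.\ terms with means
$I(X_1;Y_2)$, $I(U;Y_2|X_1)$, and $I(X_1,U;Y_3)$. Hence $\P(\Gc)\to1$ by the
weak law of large numbers. Fix a step $m$, and let $\Fc$ be the event that $\bS$
and $\bY$ are both free at that step. By~\eqref{eq:small},
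$\P(\Fc^c)\le2K/\lambda$.

For a given $(\bx,\bu)$, we test $D(\bx)$ against $D(\bx)\cup T$, where
\[
T=\{\by\text{ free}:p(\by|\bx,\bu)\ge\gamma p(\by)\}.
\]
Adding $T$ improves the relay's chance by
$\Delta(\bs)=w(D(\bx)\cup T|\bx,\bs)-w(D(\bx)|\bx,\bs)\ge0$. Since $D(\bx)$
maximizes~\eqref{eq:choice}, the total gain is at most the price of $T$:
\begin{equation}
\sum_{\bs\in A(\bx)}p(\bs|\bx)\,\Delta(\bs)\le\lambda\P\{\bY\in T\}
\le\lambda/\gamma.
\label{eq:gain}
\end{equation}
With $B=\{\bs\in A(\bx):0<p(\bs|\bx,\bu)\le\beta p(\bs|\bx)\}$, we obtain
\begin{align*}
\P(\Gc\cap\Fc\,|\,\bx,\bu)
&=\sum_{\bs\in B}p(\bs|\bx,\bu)\,\P\{\bY\in T\,|\,\bx,\bu,\bs\}\\
&\overset{(a)}{\le}\sum_{\bs\in B}p(\bs|\bx,\bu)
 \bigl[w(D(\bx)|\bx,\bs)+\Delta(\bs)\bigr]\\
&\overset{(b)}{\le}\sum_{\bs\in A(\bx)}p(\bs|\bx,\bu)\,w(D(\bx)|\bx,\bs)
 +\lambda\beta/\gamma.
\end{align*}
Step $(a)$ holds because the relay input determined by $(\bx,\bu,\bs)$ is one of
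the candidates in the maximum that defines $w(D(\bx)\cup T|\bx,\bs)$. Step $(b)$
uses the definition of $B$, the inequality $\Delta\ge0$, and~\eqref{eq:gain}.

Now average over $(\bx,\bu)$. The sets $A(\bx)$ and $D(\bx)$ do not depend on
$\bu$, so the last sum averages to $\sum_{\bx}p(\bx)f_{\bx}(D(\bx))$, which is
at most~\eqref{eq:success}. Thus every message has error probability at most
\[
\P(\Gc^c)+2K/\lambda+\lambda\beta/\gamma\le\P(\Gc^c)+5\cdot2^{-n\delta},
\]
which tends to zero. As $\delta$ is arbitrary, \eqref{eq:lower} follows.
\end{IEEEproof}

\begin{remark}
The proof controls the maximal probability of error, with no expurgation. It
never needs the output distribution that the code actually induces, because the
distribution of $\bY$ serves only to price sets and to test the maximizer. This
is why nothing like the conditional typicality lemma is required.
\end{remark}

\begin{remark}
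If the relay has a single input letter, then $f_{\bx}$ is additive and
\eqref{eq:choice} is maximized by a Neyman--Pearson threshold set, as in
Feinstein's construction. In general we do not need to know what the maximizer
looks like. The penalty $I(U;Y_2|X_1)$, which in~\cite{WN} is the rate of a
subcodebook, appears here as the cost $\beta$ of passing from $p(\bs|\bx)$ to
$p(\bs|\bx,\bu)$ in step $(b)$.
\end{remark}

The argument does not use the Gelfand--Pinsker theorem, and in fact it contains
the direct part of that theorem.

\begin{example}
Let $V$ be a state independent of $X_1$, let $Y_2=(X_1,V)$, and let the channel
to the receiver be $p(y_3|x_2,v)$. The sender and the relay together form an
encoder that knows $V^n$ in advance. Take $X_1$ uniform on $|\mathcal Y_3|$
letters, and take any $p(u|v)$ and $x_2(u,v)$. The minimum in~\eqref{eq:lower}
is then the Gelfand--Pinsker rate $I(U;Y_3)-I(U;V)$.
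\end{example}

\section{Upper Bound and Capacity}
\label{sec:upper}

We use the auxiliary random variable of~\cite{GP,WN}. As in Kramer's treatment
of the Gelfand--Pinsker converse~\cite{Kramer}, a telescoping sum takes the
place of the Csisz\'ar sum identity.

\begin{theorem}[Upper bound {\cite[Theorem~4]{WN}}]
\label{thm:upper}
Every noncausal relay channel satisfies
\begin{equation}
C_\infty\le\max\min\{I(X_1;Y_2)+I(X_1;Y_3|X_2,Y_2),\;
I(X_1,U;Y_3)-I(U;Y_2|X_1)\},
\label{eq:upper}
\end{equation}
with the maximum taken over pmfs $p(x_1)p(u|x_1,y_2)$ and functions
$x_2(u,y_2)$.
\end{theorem}

\begin{IEEEproof}
For codes with vanishing error probability, Fano's inequality gives $nR\le
I(M;Y_3^n)+o(n)$. It therefore suffices to bound $I(M;Y_3^n)/n$ by the right
side of~\eqref{eq:upper}.

Let $U_i=(M,Y_3^{i-1},Y_{2,i+1}^n)$, and let $Q$ be uniform on $\{1,\ldots,n\}$
and independent of everything else. Put $U=(Q,U_Q)$ and
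$(X_1,X_2,Y_2,Y_3)=(X_{1Q},X_{2Q},Y_{2Q},Y_{3Q})$. Then $X_1$ is a function of
$U$. By~\eqref{eq:model}, the conditional pmfs of $Y_2$ given $X_1$ and of $Y_3$
given $(U,X_1,X_2,Y_2)$ are those of the channel. For the first term,
\begin{align*}
I(M;Y_3^n)&\le I(M;Y_2^n)+I(M;Y_3^n|Y_2^n)\\
&\overset{(a)}{=}H(Y_2^n)-nH(Y_2|X_1)+H(Y_3^n|Y_2^n)-nH(Y_3|X_1,X_2,Y_2)\\
&\overset{(b)}{\le}n\bigl[I(X_1;Y_2)+I(X_1;Y_3|X_2,Y_2)\bigr].
\end{align*}
Here $(a)$ is a consequence of~\eqref{eq:model}, and $(b)$ holds because $Y_2^n$
determines $X_2^n$ and conditioning reduces entropy.

For the second term, let $h_i=H(Y_3^i,Y_{2,i+1}^n|M)$. Then $h_0=nH(Y_2|X_1)$
and $h_n=H(Y_3^n|M)$, and the chain rule gives
$h_i-h_{i-1}=H(Y_{3i}|U_i)-H(Y_{2i}|U_i)$. Summing over $i$,
\begin{align*}
I(M;Y_3^n)&\le nH(Y_3)-h_n\\
&=n\bigl[H(Y_3)-H(Y_3|U)+H(Y_2|U)-H(Y_2|X_1)\bigr]\\
&=n\bigl[I(X_1,U;Y_3)-I(U;Y_2|X_1)\bigr].
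\end{align*}

It remains to make $X_2$ a function of $(U,Y_2)$, which is done by the usual
functional representation. Given $U$, and conditionally independently of $Y_2$,
draw a table $F\colon\mathcal Y_2\to\mathcal X_2$ with entries $F(y)\sim
p_{X_2|U,Y_2}(\cdot|U,y)$, chosen arbitrarily where this pmf is undefined. Set
$X_2=F(Y_2)$ and generate $Y_3$ through the channel. The joint pmf of
$(U,X_1,X_2,Y_2,Y_3)$ is unchanged. Replacing $U$ by $(U,F)$ now preserves
$I(U;Y_2|X_1)$ and cannot decrease $I(X_1,U;Y_3)$.
\end{IEEEproof}

For a degraded channel the two bounds meet.

\begin{theorem}[Capacity {\cite[Theorem~5]{WN}}]
\label{thm:capacity}
Every degraded noncausal relay channel satisfies
\[
C_\infty=\max\min\{I(X_1;Y_2),\;I(X_1,U;Y_3)-I(U;Y_2|X_1)\},
\]
with the maximum taken over pmfs $p(x_1)p(u|x_1,y_2)$ and functions
$x_2(u,y_2)$.
\end{theorem}

\begin{IEEEproof}
Degradedness gives $I(X_1;Y_3|X_2,Y_2)=0$, so the right side is an upper bound
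by Theorem~\ref{thm:upper}. It is a lower bound by Theorem~\ref{thm:lower},
which allows every function $x_2(u,y_2)$.
\end{IEEEproof}

\appendix[The Maxima Are Attained]

This is the standard cardinality argument~\cite[Appendix~C]{EK}. Replacing $U$
by $(U,X_1)$ changes no term in \eqref{eq:lower} or~\eqref{eq:upper}. Each value
$u$ then has a \emph{label}, consisting of the letter $x_1$ and the map
$y_2\mapsto x_2$ that it determines, and
\[
I(X_1,U;Y_3)-I(U;Y_2|X_1)=H(Y_3)-H(Y_2|X_1)+H(Y_2|U)-H(Y_3|U).
\]
The points $\bigl(p_{Y_2|U}(\cdot|u),\,H(Y_2|U=u)-H(Y_3|U=u)\bigr)$ lie in an
affine space of dimension $d=|\mathcal Y_2|$. By Carath\'eodory's theorem, any
convex combination of them is a convex combination of at most $d+1$ of them. We
can therefore move the probability of each label onto at most $d+1$ values with
that label without changing their average point. This preserves the pmf of
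$(X_1,X_2,Y_2,Y_3)$ and the difference $H(Y_2|U)-H(Y_3|U)$, and hence every term
in the bounds. So $|\mathcal U|\le(d+1)|\mathcal X_1||\mathcal X_2|^{d}$
suffices. On such an alphabet there are finitely many functions $x_2$, and for
each of them the objective is continuous on a compact set of pmfs.

\end{document}
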